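\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\title{Property (T) and free factors in sparse random 2-complexes\\ and random triangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fundamental group of the Linial--Meshulam random $2$-complex $Y(n,p)$ when $np$ is bounded or grows slowly. Hoffman, Kahle and Paquette proved that for $np\ge(1+\varepsilon)\log n$ this group is the free product of a free group and a group with Kazhdan's property (T). They predicted that the true threshold for this decomposition is of order $1/n$. We prove the prediction: the decomposition holds with high probability whenever $np\to\infty$. When $np$ is a large constant $c$, it fails with probability $e^{-\Theta(c)}$, but with high probability there is still an infinite Kazhdan subgroup that contains a conjugate of every Kazhdan subgroup. The same method shows that the sharp threshold for property (T) in the binomial model of random triangular groups is $\log n/(24n^2)$.

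The proof has three steps: (1) Regularization: delete edges of atypical degree from all vertex links at once; (2) Spectral step: show that the links of the remaining complex are expanders; (3) Merging: put the deleted cells back and follow the fundamental group. The spectral step uses the concentration of regularized adjacency matrices at bounded degree.
\end{abstract}

\tableofcontents

\section{Introduction}

A sparse random graph has a giant component long before it is connected. At bounded average degree it already contains a large expander, and all that happens later is that the small pieces join it. In dimension two, the role of expansion is played by Kazhdan's property (T) for the fundamental group. We call a group with this property \emph{Kazhdan}. One may ask three questions about a random group $\Gamma$, in decreasing order of strength.
\begin{enumerate}
\item \textbf{Property (T):} is $\Gamma$ a nontrivial Kazhdan group?
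\item \textbf{Free decomposition:} is $\Gamma=G*F$ with $G$ nontrivial Kazhdan and $F$ free?
\item \textbf{Kazhdan subgroup:} does $\Gamma$ contain a nontrivial Kazhdan subgroup?
\end{enumerate}

For the random $2$-complex of Linial and Meshulam \cite{LM}, Hoffman, Kahle and Paquette \cite{HKP} showed that the threshold for the first property is $p=2\log n/n$. They proved the second for $p\ge(1+\varepsilon)\log n/n$, and predicted that its threshold lies at $p=\Theta(1/n)$. Their proof applies \.Zuk's spectral criterion to the vertex links. It stops at logarithmic degree, because sparser links have irregular degrees and a poor spectral gap.

The same obstacle appears in community detection. Dumitriu, Wang and Zhu \cite{DWZ} overcome it for sparse hypergraph block models by deleting vertices of atypical degree, proving that the rest of the adjacency matrix concentrates, and repairing the outcome by a local step. We carry this scheme over to fundamental groups, and use it to locate the threshold for the second and third properties.

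\subsection{Random 2-complexes and triangular groups}

\begin{definition}[Linial--Meshulam model]
The complex $Y(n,p)$ has vertex set $[n]$ and all $\binom n2$ edges. Each of the $\binom n3$ triangles is present independently with probability $p$. The expected number of triangles on an edge is $c:=(n-2)p$.
\end{definition}

\begin{definition}[Triangular model \cite{Zuk03,ALS}]
The group $\Gamma(n,p)=\langle S\mid R\rangle$ has $|S|=n$ generators. Each of the $(2n-1)^3+1$ cyclically reduced words of length three belongs to $R$ independently with probability $p$. The expected number of occurrences of a generator or its inverse in $R$ is
\[
c:=\frac{3\big((2n-1)^3+1\big)}{n}\,p=\big(24+O(1/n)\big)n^2p .
\]
\end{definition}

We write w.h.p.\ for ``with probability $1-o(1)$ as $n\to\infty$''. Throughout, $\delta:=10^{-5}$ and $c_0$ is a sufficiently large absolute constant.

\subsection{Main results}

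\subsubsection{The threshold for the free decomposition}

\begin{theorem}\label{thm:main}
Let $Y\sim Y(n,p)$ with $c\ge c_0$. With probability at least $1-e^{-\delta c}-o(1)$,
\[
\pi_1(Y)\cong G*F,\qquad G\text{ Kazhdan},\quad F\text{ free}.
\]
If $p\le n^{-1/2-\varepsilon}$ for a fixed $\varepsilon>0$, one may also require $G\ne1$. In particular, the decomposition holds w.h.p.\ whenever $np\to\infty$.
\end{theorem}

When $c$ is a small constant, $\pi_1(Y)$ is w.h.p.\ free \cite{ALLM,NewFree}, and a free group has no nontrivial Kazhdan subgroup. So the threshold is $1/n$, as predicted in \cite{HKP}.

\begin{remark}
Kazhdan groups have finite abelianization. Hence the rank of $F$ is the first rational Betti number of $Y$, whose asymptotics for constant $c$ follow from \cite{LP}.
\end{remark}

\subsubsection{Bounded expected degrees}

For constant $c$ the exceptional event in Theorem~\ref{thm:main} has a simple form: a few cyclic groups are attached to $G$.

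\begin{theorem}\label{thm:bounded}
Let $Y\sim Y(n,p)$ with $c_0\le c\le\log^2n$. There is a random variable $N$ with $\E N\le e^{-\delta c}$ such that w.h.p.\ the following hold.
\begin{enumerate}
\item[(i)] $\pi_1(Y)\cong F*\Gamma_0$, where $F$ is free and $\Gamma_0$ is the fundamental group of a finite graph of groups with cyclic edge groups.
\item[(ii)] One vertex group is an infinite Kazhdan group $G$. There are at most $N$ other vertex groups, and they are infinite cyclic.
\item[(iii)] Every Kazhdan subgroup of $\pi_1(Y)$ is conjugate into $G$.
\end{enumerate}
\end{theorem}

The cyclic vertex groups cannot be dispensed with, so the condition $np\to\infty$ in Theorem~\ref{thm:main} is best possible.

\begin{theorem}\label{thm:coarse}
Fix $c\ge c_0$. For all large $n$, with probability at least $e^{-11c}$, the group $\pi_1(Y)$ is not the free product of a Kazhdan group and a free group.
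\end{theorem}

\subsubsection{Random triangular groups}

Call a generator \emph{unused} if neither it nor its inverse occurs in a relator.

\begin{theorem}\label{thm:tri}
Let $\Gamma\sim\Gamma(n,p)$.
\begin{enumerate}
\item[(i)] If $c\ge c_0$, then with probability at least $1-e^{-\delta c}-o(1)$ we have $\Gamma\cong G*F$ with $G$ Kazhdan and $F$ free.
\item[(ii)] If $c\ge0.6\log n$, then w.h.p.\ this holds with $F$ the free group on the unused generators.
\item[(iii)] If $p=(\log n+x)/(24n^2)$ with $x\in\mathbb R$ fixed, then $\Prob(\Gamma\text{ is Kazhdan})\to e^{-e^{-x}}$.
\end{enumerate}
\end{theorem}

The proofs for both models follow three steps.
\begin{enumerate}
\item \textbf{Regularization}: delete the edges of atypical degree, and then every edge that has lost too many triangles. The deleted edges form small clusters.
\item \textbf{Spectral step}: all links of the remaining complex $K$ are expanders, so $\pi_1(K)$ is Kazhdan.
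\item \textbf{Merging}: each cluster determines a piece that is glued to $K$. A simply connected piece only adds relations to $\pi_1(K)$ and creates free factors. Other pieces are rare.
\end{enumerate}

\subsection{Comparison with existing results}

For $Y(n,p)$, the closest result is that of \cite{HKP}, which needs $np\ge(1+\varepsilon)\log n$ and identifies $F$ as the free group on the edges that lie in no triangle. At bounded degree, $\pi_1(Y)$ is known to be free for $c<2.455\ldots$ and not free for $c>2.753\ldots$ \cite{NewFree}. It has cohomological dimension two for fixed $c>3$ \cite{CF}. It is hyperbolic and nontrivial for $p\le n^{-1/2-\varepsilon}$ \cite{BHK}. We know of no earlier result that produces a nontrivial Kazhdan subgroup when $np=o(\log n)$. Random flag complexes also have a sharp threshold for (T) \cite{Kahle}, preceded by a range in which the group is neither free nor Kazhdan \cite{NewFlag}.

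For triangular groups, Antoniuk, {\L}uczak and \'Swi\k{a}tkowski \cite{ALS} showed that the threshold for (T) has order $\log n/n^2$. They also found a range below it in which the group is neither free nor Kazhdan. Stronger fixed point properties above the threshold are proved in \cite{dLdlS}. To our knowledge the constant in the threshold had not been determined. Theorem~\ref{thm:tri} gives the constant and the critical window, and describes the group in the intermediate range. Oppenheim's recent theorem \cite{Opp} on property (T) at densities above $1/4$ concerns Gromov's model, with long relators.

Several ideas are borrowed. The concentration theorem we quote from \cite{DWZ} rests on the method of Kahn and Szemer\'edi \cite{FKS} and goes back to Feige and Ofek \cite{FO}; see also \cite{LLV}. Iterated deletion down to a well-behaved core of a single graph is due to Alon and Kahale \cite{AK}, and was used for the Laplacian by Coja-Oghlan \cite{CO}. Our control of growing clusters follows Aizenman and Lebowitz \cite{AL}. The five-vertex M\"obius configuration behind Theorem~\ref{thm:coarse} was used by M\'esz\'aros \cite{Mes} to study $2$-torsion in determinantal hypertrees.

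Two points are new here. The $n$ links share their edges, so a deletion in one link spreads to others and they must be regularized together. Also, the deleted cells have to be restored with exact control of a nonabelian invariant. We make no attempt to optimize $c_0$. The critical constant for the appearance of a Kazhdan subgroup remains open.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up a common language for the two models. Section~\ref{sec:spectral} contains the spectral estimate. Section~\ref{sec:blocks} describes the construction and states the main lemmas. Section~\ref{sec:correct} proves these lemmas and Theorems~\ref{thm:main}, \ref{thm:bounded} and~\ref{thm:coarse}. Two first moment calculations are deferred to Appendix~\ref{app:sparse}, and the arguments special to triangular groups to Appendix~\ref{app:tri}.

\section{Preliminaries}\label{sec:prelim}

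In the triangular model, let $Y$ be the presentation complex. It has one vertex, an edge for each generator, and a triangle for each relator. Both models are then given by a set $E$ of at most $n^2$ edges and a family of \emph{potential triangles}, each \emph{present} independently with probability $p$. Every triangle has three sides. In the triangular model two sides may be the same edge, and we always count sides with multiplicity. Each edge occurs exactly $D:=c/p$ times as a side of a potential triangle. Its \emph{degree} $\deg(e)$ is the number of times it occurs as a side of a present triangle.

The \emph{link} of a vertex $v$ is the multigraph with a vertex for each end of an edge at $v$, and an edge for each corner of a triangle at $v$. An end of $e$ has degree $\deg(e)$ in its link. In $Y(n,p)$ each link is distributed as $G(n-1,p)$. In the triangular model the link has vertex set $S\cup S^{-1}$, and the relator $xyz$ contributes $\{x^{-1},y\}$, $\{y^{-1},z\}$ and $\{z^{-1},x\}$.

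Unless stated otherwise, we assume that $n$ is large and
\begin{equation}\label{eq:range}
c_0\le c\le\log^2n,\qquad L:=\lceil \log n/(\delta c)\rceil .
\end{equation}

\begin{definition}[Seeds and deviant sets]
Two edges are \emph{adjacent} if they are sides of a common present triangle. Connectivity of sets of edges always refers to this relation. An edge $e$ is a \emph{seed} if $|\deg(e)-c|>c/10$. A nonempty set $W\subseteq E$ is \emph{deviant} if it is connected and at least half of its edges are seeds.
\end{definition}

\begin{definition}[Cycles and bands]
A \emph{cycle} of length $m$ is a sequence $e_1,t_1,\dots,e_m,t_m$ of distinct edges and distinct potential triangles such that $e_i$ and $e_{i+1}$ are two of the three sides of $t_i$, with indices modulo $m$. In the triangular model every cycle is called a \emph{band}, and $m=1$ is allowed. In $Y(n,p)$ a \emph{band} is a cycle whose edges $e_1,\dots,e_m$ have no common vertex. A set $W\subseteq E$ \emph{contains} the band if all $e_i$ lie in $W$ and all $t_i$ are present.
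\end{definition}

\begin{lemma}\label{lem:bandcount}
In both models there are at most $(3c/p)^m$ bands of length $m$. In $Y(n,p)$, gluing disjoint copies of $t_1,\dots,t_m$ along $e_1,\dots,e_m$ gives a complex with at most $m$ vertices.
\end{lemma}

\begin{proof}
In the triangular model there are at most $n^m$ choices of edges. For each $t_i$ there are then at most $6\cdot4\cdot2n$ choices of two positions, two signs and the remaining letter. It remains to note that $48n^2p\le3c$.

In $Y(n,p)$ write $e_{i+1}=\{u_i,y_i\}$ with $u_i\in e_i$ and $y_i\notin e_i$. Then $u_i\in\{u_{i-1},y_{i-1}\}$. Since the edges have no common vertex, the second alternative occurs for some $i$. So the band is determined by $y_1,\dots,y_m$ and $m$ binary choices, and $2np\le3c$. In the glued complex every vertex is an end of some $e_{i+1}$. That end is either the end $y_i$, or is identified with an end of $e_i$. Tracing backwards we must reach some end $y_j$, again because there is no common vertex. Hence there are at most $m$ vertices.
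\end{proof}

We use the following known results. The \emph{normalized adjacency matrix} of a multigraph is $\Delta^{-1/2}A\Delta^{-1/2}$, where $A$ is its adjacency matrix and $\Delta$ is the diagonal matrix of degrees.

\begin{lemma}[\.Zuk's criterion \cite{Zuk03,BS}; see also \cite{HKP,ALS}]\label{lem:zuk}
Let $K$ be a finite connected pure $2$-dimensional simplicial complex, or the complex of a finite presentation with cyclically reduced relators of length three and no unused generator. Suppose that for every link, the second largest eigenvalue of the normalized adjacency matrix is less than $1/2$. Then $\pi_1(K)$ is Kazhdan.
\end{lemma}

\begin{lemma}[See \cite{BHV,Serre}]\label{lem:FA}
A quotient of a Kazhdan group is Kazhdan, and a nontrivial free group is not. A Kazhdan subgroup of the fundamental group of a graph of groups is conjugate into a vertex group.
\end{lemma}

\begin{lemma}[Costa--Farber \cite{CF}]\label{lem:CF}
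Fix $a>3$ and $0<\varepsilon<1/47$. If $a/n<p<n^{-1+\varepsilon}$, then w.h.p.\ $\pi_1(Y(n,p))$ has cohomological dimension two. In particular it is torsion-free and not free.
\end{lemma}

\section{Spectral norm concentration}\label{sec:spectral}

Write $M_X$ for the principal submatrix of $M$ on the index set $X$, and $J$ for an all-ones matrix. The next statement is the graph case of the regularization theorem in \cite[Section 3]{DWZ}; compare \cite{FO,LLV}. It does not require $d$ to grow.

\begin{theorem}\label{thm:DWZ}
For all $\tau>1$ and $\theta>0$ there is a constant $C$ with the following property. Let $A$ be the adjacency matrix of a random graph on $m$ vertices whose edges are independent and have probability at most $d/(m-1)$. Let $X$ be the set of vertices of degree at most $\tau d$. With probability at least $1-2(e/2)^{-m}-m^{-\theta}$,
\[
\|(A-\E A)_X\|\le C\sqrt d .
\]
\end{theorem}

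\begin{lemma}\label{lem:links}
Put $q=p$ in the Linial--Meshulam model and $q=12np$ in the triangular model. W.h.p., for every link, with adjacency matrix $A$, and every set $X$ of its vertices of degree at most $1.1c$,
\[
\|A_X-qJ\|\le c/10 .
\]
\end{lemma}

\begin{proof}
In $Y(n,p)$, apply Theorem~\ref{thm:DWZ} with $m=n-1$, $d=c$ and $\tau=\theta=2$, and take a union bound over the $n$ links. Passing to a principal submatrix does not increase the norm, and $\E A=p(J-I)$. So the norm in question is at most $C\sqrt c+p\le c/10$. The triangular model is treated in Appendix~\ref{app:tri}.
\end{proof}

\section{Building blocks}\label{sec:blocks}

\begin{algo}[Regularization]\label{alg:reg}\leavevmode
\begin{enumerate}
\item Let $B$ be the set of seeds.
\item While some $e\notin B$ occurs at least $c/10$ times as a side of present triangles that have a side in $B$, add one such $e$ to $B$.
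\item Obtain $K$ from $Y$ by deleting the edges in $B$ and the triangles with a side in $B$. All vertices are kept.
\end{enumerate}
\end{algo}

Edges in the final set $B$ are \emph{bad} and the others are \emph{good}. The connected components of $B$ are called \emph{clusters}. Writing $\deg_K$ for the degree in $K$, every good edge satisfies
\begin{equation}\label{eq:deg}
0.8c\le\deg_K(e)\le\deg(e)\le1.1c,\qquad \deg(e)-\deg_K(e)<c/10 .
\end{equation}

\begin{lemma}\label{lem:clusters}
W.h.p.\ every cluster is deviant and has fewer than $L$ edges.
\end{lemma}

\begin{lemma}\label{lem:core}
W.h.p.\ $K$ is connected and $\pi_1(K)$ is Kazhdan.
\end{lemma}

\begin{lemma}\label{lem:bands}
Let $N$ be the number of bands that are contained in some deviant set. Then $\E N\le e^{-\delta c}$.
\end{lemma}

Each deleted triangle has all its bad sides in one cluster. We cut the deleted cells apart along good edges and at vertices.

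\begin{algo}[Cutting]\label{alg:cut}
For each cluster $W$:
\begin{enumerate}
\item Take a separate closed interval for each $e\in W$, and a separate closed triangle for each present triangle with a side in $W$.
\item Glue each bad side to the interval of its edge, as it is attached in $Y$. Make no other identifications. Call the resulting connected complex $Z_W$.
\item Let $\partial_W\subseteq Z_W$ be the graph formed by all vertices and all good sides.
\end{enumerate}
\end{algo}

The natural map $Z_W\to Y$ sends $\partial_W$ into $K$. The open cells of the sets $Z_W\setminus\partial_W$ correspond bijectively to those of $Y\setminus K$. Thus $Y$ is obtained from $K$ by attaching each $Z_W$ along $\partial_W$.

\begin{lemma}\label{lem:merge}
Suppose $K$ is connected, and let $G$ be the image of $\pi_1(K)$ in $\pi_1(Y)$.
\begin{enumerate}
\item[(i)] $\pi_1(Y)$ is the fundamental group of a finite graph of groups. It has a central vertex with group $G$, and for each cluster $W$ a vertex whose group is a quotient of $\pi_1(Z_W)$. Every edge joins the central vertex to another vertex.
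\item[(ii)] If $W$ contains no band, then $Z_W$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cyclic}
In $Y(n,p)$, w.h.p.\ $\pi_1(Z_W)$ is cyclic for every cluster $W$.
\end{lemma}

\section{Correctness of the construction}\label{sec:correct}

\subsection{Regularization: Proof of Lemmas \ref{lem:clusters} and \ref{lem:bands}}

We first show that a deviant set costs a factor $e^{-\Omega(c)}$ for each of its edges.

\begin{lemma}\label{lem:count}
Let $W_0\subseteq E$ be nonempty, and let $\cS_0$ be a family of at most $|W_0|$ potential triangles. For every $w\ge|W_0|$,
\[
\Prob\big(\text{all of $\cS_0$ is present and $W_0$ lies in a deviant set of size $w$}\big)\le p^{|\cS_0|}e^{-3\delta cw}.
\]
In $Y(n,p)$, for $\cS_0=\emptyset$ and $W_0=\{f\}$, the same bound holds after conditioning on five fixed edges other than $f$ having degree zero.
\end{lemma}

\begin{proof}
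\emph{Step 1: a fixed set.} Fix $W$ with $|W|=w$, and condition on the presence of at most $2w$ given triangles. Suppose at least half of the edges in $W$ are seeds. Then some $W'\subseteq W$ with $|W'|\ge w/4$ consists of seeds that deviate in the same direction, so
\[
\Big|\sum_{e\in W'}\deg(e)-c|W'|\Big|>c|W'|/10 .
\]
The sum is a linear combination of the triangle indicators with coefficients in $\{0,1,2,3\}$. Its variance is at most $3c|W'|$. The conditioning moves its mean by at most $6w\le c|W'|/20$. By Bernstein's inequality the displayed event has probability at most
\[
2\exp\Big(-\frac{(c|W'|/20)^2/2}{3c|W'|+c|W'|/20}\Big)\le2e^{-cw/10^4}.
\]
Summing over $W'$, the conditional probability that at least half of $W$ consists of seeds is at most $4^we^{-cw/10^4}$.

\emph{Step 2: counting connected sets.} Let $W\supseteq W_0$ be connected with $|W|=w$. We explore it. At the start, the discovered edges are those of $W_0$ and the sides of $\cS_0$ that lie in $W$. There are at most $8^w$ possibilities for this set. Process the discovered edges in order of discovery, breaking ties by a fixed rule. When processing $e$, go through the present triangles on $e$. Whenever one has an undiscovered side in $W$, record it and declare all its sides in $W$ discovered.

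The recorded triangles are distinct and do not belong to $\cS_0$. Their number $j$ is at most $w$. The record, and with it $W$, is determined by the initial set and the following data: how many triangles are recorded at each step (at most $4^w$ choices), the triangles themselves (at most $D^j$), and which of their sides lie in $W$ (at most $8^j$). For a given initial set, the sum of $p^j$ over all possible records is therefore at most
\begin{equation}\label{eq:records}
\sum_{j=0}^w4^w(8c)^j\le(64c)^w .
\end{equation}
Apply Step 1, conditioning on $\cS_0$ and the recorded triangles. The probability in the lemma is at most
\[
p^{|\cS_0|}\,8^w(64c)^w\,4^we^{-cw/10^4}\le p^{|\cS_0|}e^{-3\delta cw}.
\]

For the last assertion, a connected set containing $f$ contains none of the five edges. Every other edge lies in at most five of the forbidden triangles. The mean in Step 1 is lowered by at most $5|W'|\le c|W'|/20$, and the rest of the proof is unchanged.
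\end{proof}

We also need two sparsity properties, proved in Appendix~\ref{app:sparse}. A family of triangles is \emph{strongly connected} if it can be ordered so that each triangle after the first shares a side with an earlier one.

\begin{lemma}\label{lem:sparse}
W.h.p.\ the following hold.
\begin{enumerate}
\item[(i)] For every $W\subseteq E$ with $|W|\le\log^3n$, at most $4|W|$ present triangles have two or more sides in $W$.
\item[(ii)] In $Y(n,p)$, every strongly connected family of $t\le4L$ present triangles spans at least $t$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:clusters}]
Apply Lemma~\ref{lem:count} with $|W_0|=1$ and $\cS_0=\emptyset$. A deviant set of size at least $L$ exists with probability at most
\[
n^2\sum_{w\ge L}e^{-3\delta cw}\le2/n .
\]
Assume that there is none, and that Lemma~\ref{lem:sparse}(i) holds. We show by induction that throughout Algorithm~\ref{alg:reg} every component of $B$ is deviant, and hence has size less than $L$. This is clear at the start, when $B$ consists of seeds.

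Suppose $e$ is added, and let $W$ be its component afterwards. The other components are unchanged. Since $e$ is not a seed, it is adjacent to at most $2.2c$ edges. So $|W|\le2.2cL+1\le\log^3n$.

Let $s$ be the number of non-seeds in $W$. When such an edge was added, it occurred at least $c/10$ times in triangles with another side in $B$, and that side now lies in $W$. A triangle accounts for at most three occurrences. Lemma~\ref{lem:sparse}(i) gives $sc/10\le12|W|$. Hence $s\le|W|/2$, and $W$ is deviant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bands}]
For a band of length $m$, apply Lemma~\ref{lem:count} with $W_0=\{e_1,\dots,e_m\}$ and $\cS_0=\{t_1,\dots,t_m\}$. Together with Lemma~\ref{lem:bandcount}, this gives
\[
\E N\le\sum_{m\ge1}(3c)^m\sum_{w\ge m}e^{-3\delta cw}\le2\sum_{m\ge1}\big(3ce^{-3\delta c}\big)^m\le e^{-\delta c}.\qedhere
\]
\end{proof}

\subsection{Spectral step: Proof of Lemma \ref{lem:core}}

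Assume the conclusions of Lemmas~\ref{lem:links} and~\ref{lem:clusters}. Fix a vertex $v$, and let $X$ be the set of ends of good edges at $v$. Suppose for now that $X\ne\emptyset$. Let $A$ and $A^K$ be the adjacency matrices of the links of $v$ in $Y$ and in $K$.

By \eqref{eq:deg}, the symmetric nonnegative matrix $A_X-A^K$ has row sums below $c/10$, so its norm is at most $c/10$. With Lemma~\ref{lem:links} we get
\begin{equation}\label{eq:AK}
\|A^K-qJ\|\le c/5 .
\end{equation}
All degrees in the link of $K$ are at least $0.8c$. Its normalized adjacency matrix is therefore a rank-one matrix plus a matrix of norm at most $1/4$. By Weyl's inequality its second eigenvalue is at most $1/4$.

In the triangular model $K$ has one vertex. Either $X=\emptyset$ and $\pi_1(K)$ is trivial, or Lemma~\ref{lem:zuk} applies. This finishes the proof for that model.

In $Y(n,p)$ we must check that $X\neq\emptyset$ for every $v$ and that $K$ is connected. If all edges at $v$ are bad, then each component of the link of $v$ in $Y$ corresponds to a subset of a cluster, and so has fewer than $L$ vertices. The link can then be split into two parts of size at least $(n-1)/3$ with no edge between them. This has probability at most $2^ne^{-cn/5}=o(1/n)$. So w.h.p.\ $X\ne\emptyset$ for all $v$.

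Testing \eqref{eq:AK} on the all-ones vector gives $0.8c|X|\le p|X|^2+0.2c|X|$, that is, $|X|\ge0.6(n-2)$. The graph of $K$ thus has minimum degree above $n/2$, and is connected. By \eqref{eq:deg}, $K$ is pure. Lemma~\ref{lem:zuk} applies. \qed

\subsection{Merging: Proof of Lemmas \ref{lem:merge} and \ref{lem:cyclic}}

\begin{proof}[Proof of Lemma \ref{lem:merge}]
(i) Each $(Z_W,\partial_W)$ is a CW pair. So $Y$ is homotopy equivalent to the space in which $K$ and the $Z_W$ are joined by cylinders, one for each component of each $\partial_W$. Van Kampen's theorem presents $\pi_1(Y)$ as follows. It is generated by $\pi_1(K)$, the groups $\pi_1(Z_W)$, and a letter $t$ for each cylinder, with the letters in a spanning tree set to $1$. The further relations are $t\alpha(g)t^{-1}=\omega(g)$, where $g$ ranges over the fundamental group of the cylinder and $\alpha,\omega$ are induced by its two ends.

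Replace $\pi_1(K)$ and each $\pi_1(Z_W)$ by its image in $\pi_1(Y)$. This adds only relations that already hold. Now $\alpha$ and $\omega$ have the same kernel, because $\alpha(g)$ and $\omega(g)$ are conjugate in $\pi_1(Y)$. After dividing by this kernel both maps are injective, and the presentation is that of a graph of groups.

(ii) Let $I_W\subset Z_W$ be the graph that joins the centre of each triangle to the midpoints of its bad sides. Its nodes are these centres and the midpoints of all the intervals. A triangle with its corners removed deformation retracts onto its part of $I_W$, in a way that contracts each open bad side linearly to its midpoint. These retractions fit together. So $Z_W$ minus its vertices deformation retracts onto $I_W$.

Every vertex of $Z_W$ has a connected link, because corners are identified only through the gluing of sides. Hence every loop can be pushed off the vertices, and
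\begin{equation}\label{eq:onto}
\pi_1(I_W)\to\pi_1(Z_W)\quad\text{is onto.}
\end{equation}

The group $\pi_1(I_W)$ is generated by conjugates of simple closed paths. Such a path is a cycle $e_1,t_1,\dots,e_m,t_m$ with all $e_i\in W$ and all $t_i$ present. If it is not a band, then we are in $Y(n,p)$ and the $e_i$ share a vertex $u$. The corners of $t_1,\dots,t_m$ at $u$ are then identified in $Z_W$, and the path can be coned to this point. So if $W$ contains no band, the map \eqref{eq:onto} is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cyclic}]
Assume the conclusions of Lemmas~\ref{lem:clusters} and~\ref{lem:sparse}. By Lemma~\ref{lem:merge}(ii) we may suppose that $W$ contains a band $e_1,t_1,\dots,e_m,t_m$.

Let $T$ be the family of present triangles with at least two sides in $W$. Then $|T|\le4|W|<4L$. Since $W$ is connected, $T$ can be listed starting with $t_1,\dots,t_m$, so that each triangle after the first shares a bad side with an earlier one. The band spans at most $m$ vertices of $Y$ by Lemma~\ref{lem:bandcount}, and each later triangle adds at most one. But $T$ spans at least $|T|$ vertices by Lemma~\ref{lem:sparse}(ii). So the band spans exactly $m$ vertices, and each later triangle brings a new vertex.

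In $Z_W$, each later triangle of $T$ is therefore attached to the earlier ones along exactly one side. The triangles with a single bad side are also attached along one side. Thus $Z_W$ deformation retracts onto the union $M$ of $t_1,\dots,t_m$ in $Z_W$.

Let $\widetilde M$ be obtained by gluing $t_1,\dots,t_m$ along $e_1,\dots,e_m$ only. The argument for \eqref{eq:onto} applies to $\widetilde M$, with a circle in place of $I_W$. So $\pi_1(\widetilde M)$ is cyclic. By Lemma~\ref{lem:bandcount}, $\widetilde M$ has at most $m$ vertices, and they map onto $m$ distinct vertices of $Y$. Hence $\widetilde M\to M$ is bijective on vertices. It is also onto on edges, so every closed edge path in $M$ lifts to a closed path. Therefore $\pi_1(M)$ is cyclic.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:bounded}}\label{sec:proofmain}

Suppose first that \eqref{eq:range} holds, and work on the event of Lemmas~\ref{lem:clusters} and~\ref{lem:core}. The group $G$ in Lemma~\ref{lem:merge} is a quotient of $\pi_1(K)$, so it is Kazhdan. All clusters are deviant, so at most $N$ of them contain a band.

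Every other cluster has a trivial vertex group, and hence trivial edge groups. If such a vertex has $k$ edges, it contributes a free factor of rank $k-1$. Collecting these factors, we get
\begin{equation}\label{eq:split}
\pi_1(Y)\cong F*\Gamma_0 ,
\end{equation}
where $\Gamma_0$ is the fundamental group of the graph of groups on the central vertex and the at most $N$ other vertices with nontrivial groups. If $N=0$, then $\Gamma_0=G$. By Lemma~\ref{lem:bands}, $\Prob(N\ge1)\le e^{-\delta c}$. This proves the decomposition in Theorem~\ref{thm:main} and in Theorem~\ref{thm:tri}(i) in the range \eqref{eq:range}.

If $c=\log^2n$, then w.h.p.\ there are no seeds, by Bernstein's inequality. So $K=Y$ and $\pi_1(Y)$ is Kazhdan. Adding triangles passes to a quotient. In both models, $\pi_1(Y)$ is therefore w.h.p.\ Kazhdan for all $c\ge\log^2n$. In $Y(n,p)$ it is w.h.p.\ nontrivial for $p\le n^{-1/2-\varepsilon}$, by \cite{BHK}.

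Now consider $Y(n,p)$ in the range \eqref{eq:range}. By Lemmas~\ref{lem:CF} and~\ref{lem:cyclic}, w.h.p.\ the non-central vertex groups of $\Gamma_0$ are infinite cyclic. The edge groups embed in them, so they are cyclic too.

If $G$ were finite, it would be trivial, since $\pi_1(Y)$ is torsion-free. All edge groups would then be trivial and $\pi_1(Y)$ would be free, contradicting Lemma~\ref{lem:CF}. So $G$ is infinite. Finally, by Lemma~\ref{lem:FA} a Kazhdan subgroup is conjugate into a vertex group of the graph in Lemma~\ref{lem:merge}, and a Kazhdan subgroup of $\Z$ is trivial. This proves Theorem~\ref{thm:bounded} and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:coarse}}

For distinct vertices $\mathbf v=(v_i)_{i\in\Z/5}$, the five triangles $v_iv_{i+1}v_{i+2}$ form a M\"obius band $M$. Its \emph{inner} edges are the $v_iv_{i+1}$. The edges $v_iv_{i+2}$ form its boundary circle, which passes through all five vertices. Call $\mathbf v$ \emph{special} if:
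\begin{enumerate}
\item[(a)] the triangles of $M$ are present, and no other present triangle contains an inner edge;
\item[(b)] the boundary loop of $M$ represents an element of a Kazhdan subgroup of $\pi_1(Y)$.
\end{enumerate}

\paragraph{A special tuple exists with positive probability.}
Event (a) has probability at least $p^5(1-p)^{5(n-2)}=(1+o(1))p^5e^{-5c}$. Let $Y^-$ be obtained from $Y$ by removing all triangles that contain an inner edge. It is independent of (a). It has the law of $Y$ conditioned on the five inner edges having degree zero, an event of probability $(1+o(1))e^{-5c}$. Since $c$ is fixed, Lemmas~\ref{lem:clusters} and~\ref{lem:core} still hold w.h.p.\ for $Y^-$.

By the last assertion of Lemma~\ref{lem:count}, a given boundary edge is bad in $Y^-$ with probability at most $2e^{-3\delta c}+o(1)$. So with probability at least $2/3$, the boundary of $M$ lies in a connected subcomplex of $Y^-$ with Kazhdan fundamental group. This implies (b). The number $Q$ of special tuples therefore satisfies $\E Q\ge c^5e^{-5c}/2$ for large $n$.

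We have $Q\le Q'$, where $Q'$ counts the tuples whose five triangles are present. Any $j$ triangles of $M$ span at least $j$ vertices. So two tuples with $i$ common vertices have at most $i$ common triangles, and
\[
\E Q'^2\le C\sum_{i=0}^5(np)^{10-i}\le C'c^{10}
\]
with absolute constants $C,C'$. By the Cauchy--Schwarz inequality,
\[
\Prob(Q>0)\ge\frac{(\E Q)^2}{\E Q'^2}\ge\frac{e^{-10c}}{4C'}\ge2e^{-11c}.
\]
By Lemma~\ref{lem:CF}, with probability at least $e^{-11c}$ there is a special tuple and $\Gamma=\pi_1(Y)$ is torsion-free. We work on this event.

\paragraph{A special tuple prevents the decomposition.}
Let $Y_0$ be $Y$ with the triangles and inner edges of $M$ removed. It is connected and meets $M$ in the boundary circle. By van Kampen's theorem,
\[
\Gamma=\langle\pi_1(Y_0),x\mid x^2=w\rangle ,
\]
where $w$ is the boundary loop. There is a homomorphism $\phi:\Gamma\to\Z/2$ that vanishes on $\pi_1(Y_0)$ and has $\phi(x)=1$. So $x\ne1$. As $\Gamma$ is torsion-free, $x$ and $w$ have infinite order. Thus $\Gamma$ is the amalgam of $\pi_1(Y_0)$ and $\langle x\rangle$ over $\langle w\rangle\cong\Z$.

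Suppose that $\Gamma=G_1*F_1$ with $G_1$ Kazhdan and $F_1$ free. By (b) and Lemma~\ref{lem:FA}, $w$ lies in a conjugate of $G_1$. After conjugating the decomposition we may assume $w\in G_1$. The centralizer of a nontrivial element of a free factor lies in that factor, so $x\in G_1$.

Now apply Lemma~\ref{lem:FA} to the amalgam. The group $G_1$ is conjugate into $\pi_1(Y_0)$ or into $\langle x\rangle$. The first is impossible because $\phi(x)\ne0$. The second would make $G_1$ infinite cyclic, which is not Kazhdan. This contradiction proves the theorem. \qed

\appendix

\section{Deferred proofs}\label{app:sparse}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
(i) Consider $Y(n,p)$ first. A set of $s$ vertices in a link can span more than $2s$ edges only if $s\ge6$. The expected number of such sets with $s\le\log^3n$, over all links, is at most
\[
n\sum_{6\le s\le\log^3n}n^s(s^2p)^{2s}=o(1),
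\]
since $n(s^2p)^2\le n^{-1+o(1)}$. Assume there is none. A triangle with two sides in $W$ is an edge in the link of some vertex $v$, spanned by $W_v=\{u:uv\in W\}$. The number of such triangles is at most $\sum_v2|W_v|=4|W|$.

In the triangular model, at most $24w^2n$ words have two or more sides in a given set of $w$ generators. Since $np\le n^{-1+o(1)}$, the failure probability is at most
\[
\sum_{1\le w\le\log^3n}n^w(24w^2np)^{4w}=o(1).
\]

(ii) Suppose a strongly connected family of $t\le4L$ triangles spans fewer than $t$ vertices. List it by breadth-first search, so that each triangle after the first is attached to a side of an earlier one. Call a triangle \emph{closing} if it brings no new vertex. The family spans $t+2$ vertices minus the number of closing triangles, so at least three are closing. Stop the list at the third, and let $s$ be its length.

We count such lists. There are at most $n^3$ choices for the first triangle. There are at most $16^s$ choices for the numbers of triangles attached to each of the $3s$ sides. There are at most $s^3$ choices for the positions of the closing triangles, and $s^3$ for their third vertices. The third vertices of the others can be chosen in at most $n^{s-4}$ ways. The expected number of lists is thus at most
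\[
\sum_{s\le4L}16^ss^6n^{s-1}p^s\le\frac{(4L)^7}{n}(32c)^{4L}.
\]
By \eqref{eq:range}, $(32c)^{4L}\le(32c)^4\,n^{4\log(32c)/(\delta c)}\le n^{1/2}$ when $c_0$ is large. The expectation tends to zero.
\end{proof}

\section{The triangular case}\label{app:tri}

\subsection{Proof of Lemma \ref{lem:links}}

Write the link as $\Lambda_1\cup\Lambda_2\cup\Lambda_3$, where $\Lambda_i$ contains the $i$-th of the three edges contributed by each relator. A word contributes exactly one edge to $\Lambda_i$. So the multiplicities of distinct pairs in $\Lambda_i$ are independent. The pair $\{x,y\}$ has multiplicity $\mathrm{Bin}(4n-4,p)$ if $y\ne x^{-1}$, and $\mathrm{Bin}(4n-2,p)$ if $y=x^{-1}$. There are no loops.

Let $A_i$ be the adjacency matrix of $\Lambda_i$, and let $A_i'$ be that of its underlying simple graph. The expected number of vertices that meet a triple edge or two double edges is
\[
O\big(n^2(np)^3+n^3(np)^4\big)=O(c^4/n)=o(1).
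\]
So w.h.p.\ $\|A_i-A_i'\|\le1$. The off-diagonal entries of $\E A_i'$ are $4np+O(p+n^2p^2)$. Bounding row sums gives $\|\E A_i'-4npJ\|=o(1)$.

Apply Theorem~\ref{thm:DWZ} to $A_i'$ with $m=2n$, $\tau=4$, $\theta=1$ and $d=(2n-1)(4n-2)p=(1+o(1))c/3$. A vertex of degree at most $1.1c$ in the link has degree at most $4d$ in $A_i'$. Summing over $i$, w.h.p.\ every set $X$ of such vertices satisfies
\[
\|A_X-12npJ\|\le3\big(C\sqrt d+1+o(1)\big)\le c/10 .
\]
\qed

\subsection{Proof of Theorem \ref{thm:tri}}

Part (i) was proved in Section~\ref{sec:proofmain}. That section also gives part (ii) for $c\ge\log^2n$, where $\Gamma$ is w.h.p.\ Kazhdan and so has no unused generator.

Let $0.6\log n\le c\le\log^2n$, so that $L=O(1)$. By Lemmas~\ref{lem:clusters}, \ref{lem:core} and~\ref{lem:bands}, w.h.p.\ all clusters have size less than $L$ and contain no band, and the subgroup $G\le\Gamma$ generated by the good generators is Kazhdan.

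Let $U$ be the set of generators that occur in some relator and do not lie in $G$. Then $U\subseteq B$. No relator has exactly one side in $U$, since it would express that generator as an element of $G$.

Suppose $U\neq\emptyset$, and let $W$ be a component of $U$. It lies in a cluster, so $w:=|W|<L$. Some relator meets $W$, and every such relator has at least two sides in $W$. These sides are distinct generators, because there is no band of length one. So $W$ is a connected set with $2\le w<L$, and no relator has exactly one side in $W$.

We show that w.h.p.\ there is no such set. For fixed $W$, at least $wD-72w^2n$ words have exactly one side in $W$. They are all absent with probability at most $2e^{-cw}$. The triangles recorded when $W$ is explored as in Lemma~\ref{lem:count} have at least two sides in $W$, so their presence is independent of this event. By \eqref{eq:records}, the expected number of such sets is at most
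\[
\sum_{2\le w<L}n(64c)^w\cdot2e^{-cw}=O\big(nc^2e^{-2c}\big)=o(1).
\]

Hence w.h.p.\ $U=\emptyset$. The used generators then generate exactly $G$, and $\Gamma$ is the free product of $G$ and the free group on the unused generators. This proves (ii).

For (iii), we have $c=\log n+x+o(1)$. By (ii) and Lemma~\ref{lem:FA}, w.h.p.\ $\Gamma$ is Kazhdan if and only if there is no unused generator. For fixed $j$, any $j$ given generators are all unused with probability
\[
(1-p)^{jD-O(n)}=(1+o(1))\,n^{-j}e^{-jx}.
\]
The $j$-th factorial moment of the number of unused generators therefore tends to $e^{-jx}$. So this number converges in distribution to a Poisson variable with mean $e^{-x}$, which vanishes with probability $e^{-e^{-x}}$. \qed

\end{document}
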